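\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Sat}{\mathrm{Sat}}

\begin{document}
\title{\Large On Deciding Percolation Crossings in Parallel:\\
\large Polynomial Savings Require Polynomially Many Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
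{\footnotesize\bf Abstract: }In critical site percolation on the triangular lattice, the crossing of a domain of size $n$ can be decided by reading $n^{7/4+o(1)}$ sites one after another. We show that any such saving is inherently sequential. For every $\e>0$ there is a $c>0$ such that an algorithm which reads $n^{2-\e}$ sites on average, in at most $n^{c}$ parallel rounds, learns asymptotically nothing about the crossing. Conversely, on the Hex board, $n^{c}$ rounds permit a polynomial saving for every $c>0$. In particular, $n^{o(1)}$ rounds require $n^{2-o(1)}$ queries. The previous lower bound, even for two rounds, was $n^{3/2-o(1)}$.

{\footnotesize\bf Keywords: }Percolation, query complexity, adaptivity, sparse reconstruction, noise sensitivity.
\end{quote}

\section{Introduction}

How much of a critical percolation configuration must be seen in order to tell whether it contains a crossing? On a rhombus, this asks for the winner of a randomly filled Hex board. The question arose in the study of random--turn games \cite{pssw}, and it underlies the first proof that dynamical percolation has exceptional times \cite{sst}. Here we ask how much \emph{adaptivity} an economical algorithm needs. The algorithm works in rounds. In each round it reads an arbitrary batch of sites, chosen in the light of all earlier rounds.

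The two extreme cases have been studied. With no limit on the number of rounds, one can follow the exploration path, which reads $n^{7/4+o(1)}$ sites by the exponents derived from SLE$_6$ \cite{sm,sw,pssw,sst}. Peres, Schramm, Sheffield and Wilson \cite{pssw}, using an inequality of O'Donnell and Servedio \cite{os}, showed that $n^{3/2-o(1)}$ sites are necessary. With a single round nothing can be saved: answering a question of Benjamini, Galicza and Pete \cite{gp} proved that a predetermined set of $o(n^2)$ sites carries asymptotically no information on the crossing. In other query problems one additional round can make an enormous difference \cite{cg}. For percolation we know of no published lower bound beyond $n^{3/2-o(1)}$ once a second round is allowed.

We determine when a polynomial saving is possible. 1) An algorithm which reads $n^{2-\e}$ sites, and has any fixed advantage over guessing, needs at least $n^{c(\e)}$ rounds. Thus no low--revealment algorithm of the kind used in \cite{sst} can be run in polylogarithmically many rounds, or even in $n^{o(1)}$. 2) In the opposite direction, $r\le n^{7/4}$ rounds suffice to save a factor $r^{1/7-o(1)}$. The first statement is the substance of the paper, and the second is a simple variant of the exploration algorithm. We do not determine the best $c(\e)$. Our bound also loses a factor $n^{o(1)}$, so for one round the result of \cite{gp} remains sharper.

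The lower bound uses the following known properties of the model:
\begin{itemize}
\item Quasi--multiplicativity of four--arm probabilities, with an exponent below two.
\item Sharp noise sensitivity of crossing events and of four--arm events.
\item The scaling limit, in which a four--arm event is determined by crossing events.
\item Stability of crossings under changes, within a sparse random set, of sites that do not have four long arms.
\end{itemize}

In Section \ref{sec:main} we state the theorem and deduce it from two lemmas on conditional probabilities, in which no algorithm appears. These lemmas are proved in Section \ref{sec:content}. Section \ref{sec:model} gives precise statements of the remaining imported results, derives from them the form of stability that we use, and treats the upper bound.

\section{Rounds versus Queries}\label{sec:main}

\subsection{Exploration and Information (an Informal Account)}

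To learn anything about a crossing, an algorithm has to read a fair share of the sites that have four long arms. A batch is chosen before its colors are seen. It can therefore favor such sites only if the algorithm already knows something about the four--arm events in the surrounding annuli. That knowledge, in turn, comes only from having read a fair share of the four--arm sites near those annuli. A region where this has happened will be called exposed.

Applied one round at a time, this reasoning allows the exposed region to grow by a constant factor per round, which would yield only logarithmically many rounds. To do better, we measure the exposed region by a kind of Hausdorff content of dimension slightly below two. Such a content overcharges small pieces. If we pass to sub--boxes a fixed number of scales down, part of the overcharge is recovered, and this pays for the constant factor. The outcome is that \emph{doubling} the number of rounds gains the algorithm only a constant factor.

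\subsection{Algorithms, Arms and Cells: Definitions}

We identify the triangular lattice with $\Z^2$ by means of the basis $1,e^{i\pi/3}$, and write $|\cdot|$ for the sup--norm in these coordinates. In the configuration $\omega$, the hexagon around each site is blue or yellow with probability $1/2$, independently. The restriction of $\omega$ to a set $U$ is denoted $\omega_U$.

A \emph{quad} $Q$ is a closed polygonal Jordan domain with two disjoint marked boundary arcs. The event $\Cr_n=\Cr_n(Q)$ is that a blue path in $nQ$ joins the marked arcs. The \emph{Hex board} is $Q=[0,1]^2$ with two opposite sides marked, and in this case $\Pp(\Cr_n)=1/2$.

\begin{defn}
An \emph{$r$--round algorithm} consists of a random seed, independent of $\omega$, and finite sets of sites $\emptyset=U_0\subset U_1\subset\dots\subset U_r$ such that $U_{t+1}$ is measurable with respect to
\[\cF_t=\sigma(\text{seed},\,U_1,\omega_{U_1},\dots,U_t,\omega_{U_t}).\]
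Its \emph{cost} is $q=\E|U_r|$. We put $U_t=U_r$ for $t>r$.
\end{defn}

Given $\cF_t$, the colors outside $U_t$ are independent and fair. Thus conditioning on $\cF_t$ amounts to conditioning on $\omega_U$ for a fixed set $U$ and then substituting $U=U_t$.

For integers $1\le a<b$, let $\cA(x;a,b)$ be the event that four arms of alternating colors cross the annulus $\{a\le|z-x|\le b\}$. It depends only on the sites of that annulus. Its probability is $\alpha(a,b)$. For $a\ge b$ we take it to be the sure event. We set
\[\alpha(b)=\alpha(1,b),\qquad \mu(b)=b^2\alpha(b).\]
It is classical \cite{kesten,nolin,gs} that there are constants $C_0\ge1$ and $c_0>0$ such that, for $a\le b\le b'$,
\begin{equation}\label{eq:qm}
C_0^{-1}\le\frac{\alpha(a,b')}{\alpha(a,b)\,\alpha(b,b')}\le C_0,
\qquad
\alpha(a,b)\ge C_0^{-1}(a/b)^{2-c_0}.
\end{equation}

Put $C_1=32C_0^3$. Fix an integer $K\ge\max(8,\sqrt{C_1})$, whose value will be chosen at the end of the proof, and let
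\[\theta=C_1K^{-2}\le 1,\qquad \Gamma=1+C_0K^2.\]
A \emph{cell of level} $k\ge0$ is a set of sites $v=x_v+[0,K^k)^2$ with $x_v\in K^k\Z^2$. Its \emph{region} is
\[R_v=\{y\in\Z^2:|y-x_v|<4K^k\}.\]
If $k\ge1$, the \emph{subcells} of $v$ are the $K^2$ cells of level $k-1$ inside $v$. Its \emph{satellites} are the $9K^2$ cells of level $k-1$ inside $x_v+[-K^k,2K^k)^2$. They form a set $\Sat(v)$ which includes the subcells. Every satellite $c$ has $R_c\subset R_v$, and every cell is a satellite of exactly nine cells.

For a subcell $c$ of a cell $v$ of level $k$, define
\[E_c=\cA(x_c;4K^{k-1},K^k),\qquad p_c=\Pp(E_c),\qquad g_c=1+\one_{E_c}/p_c ,\]
and let $S_c$ be the set of sites in the annulus of $E_c$. Then $S_c\subset R_v\setminus R_c$, and $S_c$ is covered by the satellites of $v$. By \eqref{eq:qm} we have $p_c\ge(C_0K^2)^{-1}$, so $1\le g_c\le\Gamma$. Also $\alpha(K^k)\ge\alpha(K^{k-1})p_c/(16C_0^3)$, that is,
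\begin{equation}\label{eq:theta}
2\mu(K^{k-1})\le\theta\,\mu(K^k)/p_c .
\end{equation}

\begin{defn}\label{def:content}
The \emph{content} $H_U(v)$ of a set of sites $U$ in a cell $v$ is defined by $H_U(\{j\})=\one_{j\in U}$ at level zero, and at higher levels by
\[H_U(v)=\min\Big\{1,\ \theta\sum_{c\text{ subcell of }v}g_c\,H_U(c)\Big\}.\]
\end{defn}

This is the usual minimal cut recursion on a tree (see \cite{lp}), here with random weights. The variable $H_U(v)$ depends only on $U\cap v$ and on the colors in $R_v$. Since $g_c\ge1$ and $\theta\le1$,
\begin{equation}\label{eq:up}
H_U(v)\ge\theta^dH_U(w)\quad\text{if the cell $w\subset v$ lies $d$ levels below $v$.}
\end{equation}

\subsection{The Main Theorem and the Supporting Lemmas}

\begin{mainthm}
For every $\sigma>0$ there is a $\beta\in(0,\infty)$ with the following property. For every quad $Q$ and every $\delta>0$ there are $C$ and $n_0$ such that, for all $n\ge n_0$ and $r\ge1$, every $r$--round algorithm of cost $q$ satisfies
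\begin{equation}\label{eq:main}
\E\big|\Pp(\Cr_n\mid\cF_r)-\Pp(\Cr_n)\big|\le\delta+C\,r^{\beta}n^{\sigma}\sqrt{q/n^2}.
\end{equation}
In particular, for every $\e>0$ there is a $c>0$ such that the left side tends to zero as $n\to\infty$, uniformly over algorithms with $q\le n^{2-\e}$ and $r\le n^c$.
\end{mainthm}

The left side of \eqref{eq:main} bounds the advantage of the algorithm over the better of the two constant guesses. Together with the upper bound of \S\ref{sec:blocks}, where the deduction is given, this yields the following.

\begin{cor}\label{cor:iff}
Let $(r_n)$ be positive integers. On the Hex board the following are equivalent:
\begin{itemize}
\item[(i)] For some $\e>0$ and all large $n$, an $r_n$--round algorithm of cost at most $n^{2-\e}$ names the winner with probability at least $\frac12+\e$.
\item[(ii)] $\liminf_{n\to\infty}\log r_n/\log n>0$.
\end{itemize}
\end{cor}

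The theorem rests on two lemmas, both proved in Section \ref{sec:content}. The first says that a set of small content reveals little about a crossing.

\begin{lemma}[Crossings]\label{lem:cross}
Given $K$, a quad $Q$ and $\delta>0$, there are $M_0$ and $n_0$ such that the following holds for $n\ge n_0$. There are a function $\zeta(\omega)\ge0$ with $\E\zeta\le\delta$, and a set $\cW$ of at most $M_0$ cells, each of side at least $n/M_0$, such that for every set of sites $U$,
\[\big|\Pp(\Cr_n\mid\omega_U)-\Pp(\Cr_n)\big|\le\E\Big[\zeta+M_0\sum_{w\in\cW}H_U(w)\ \Big|\ \omega_U\Big].\]
\end{lemma}

The second makes a similar assertion about the weights that define the content. It is essential that $\varphi_c$ does not depend on $U$ and that $C_2$ does not depend on $K$.

\begin{lemma}[Four Arms]\label{lem:arms}
There is an absolute constant $C_2\ge1$ such that for each $K$ there are $M<\infty$ and functions $\varphi_c\ge1$ with the following properties. The function $\varphi_c$ depends only on the colors in $S_c$, and $\E\varphi_c^2\le C_2^2$. If $c$ is a subcell of $v$, then for every set of sites $U$,
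\[\E[g_c\mid\omega_U]\le\E\Big[\varphi_c+M\sum_{c'\in\Sat(v)}H_U(c')\ \Big|\ \omega_U\Big].\]
\end{lemma}

\subsection{Proof of the Main Theorem}

Fix an $r$--round algorithm and write $H_t=H_{U_t}$. The argument has six steps.
\begin{itemize}
\item[I.] Organize the cells into chains.
\item[II.] Cover the exposed cells and formulate the inductive estimate.
\item[III.] Treat a single round.
\item[IV.] Bring a cover up to date.
\item[V.] Double the number of rounds.
\item[VI.] Compare with the cost and choose $K$.
\end{itemize}

\medskip
$\diamond$ I.] A \emph{chain from $v$} is a sequence $\gamma=(v_0,\dots,v_d)$ with $v_0=v$, $d\ge0$ and $v_i\in\Sat(v_{i-1})$. Its length is $|\gamma|=d$ and its end is $\bar\gamma=v_d$. It is \emph{straight} if every $v_i$, $i\ge1$, is a subcell of $v_{i-1}$. It is \emph{complete} if $\bar\gamma$ has level zero. We write $\gamma\gamma'$ for the concatenation of $\gamma$ with a chain $\gamma'$ from $\bar\gamma$, and $\gamma c$ for its extension by one satellite $c$ of $\bar\gamma$. Put
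\[\Phi(\gamma)=\prod_{i\ge1:\ v_i\subset v_{i-1}}\varphi_{v_i},
\qquad\text{and, for straight $\gamma$,}\qquad
G(\gamma)=\prod_{i=1}^dg_{v_i}.\]
In either product, the $i$th factor depends only on colors in $R_{v_{i-1}}\setminus R_{v_i}$. Hence the factors depend on pairwise disjoint subsets of $R_v\setminus R_{\bar\gamma}$. Moreover $\Phi\ge1$ and $\Phi(\gamma\gamma')=\Phi(\gamma)\Phi(\gamma')$.

Let $\E^v_t$ denote conditional expectation given $\cF_t$ and all colors outside $R_v$. This conditioning increases when $t$ increases, and when $v$ is replaced by a satellite. Under $\E_t^v$, the colors in $R_v$ have the same law as they do given $\cF_t$ alone. In particular they are independent.

\medskip
$\diamond$ II.] A cell of level zero is \emph{exposed at time $t$} if its site lies in $U_t$. A cell $v$ of positive level is \emph{exposed at time $t$} if
\begin{equation}\label{eq:exposed}
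M\sum_{c\in\Sat(v)}\E[H_t(c)\mid\cF_t]>1 .
\end{equation}
If such a $v$ is not exposed, then Lemma \ref{lem:arms} and the bound $\varphi_c\ge1$ give, for each subcell $c$,
\begin{equation}\label{eq:two}
\E[g_c\mid\cF_t]\le2\,\E[\varphi_c\mid\cF_t].
\end{equation}

A \emph{$t$--cover at $v$} is an $\cF_t$--measurable set $\cC$ of chains from $v$ with the following property: every chain from $v$ whose end is exposed at time $t$ has an initial segment, possibly the whole chain, in $\cC$.

Given $\cC$, call $\gamma$ \emph{reached} if none of its proper initial segments lies in $\cC$. Call it \emph{free} if, in addition, $\gamma\notin\cC$. These are $\cF_t$--measurable conditions. For reached $\gamma$ put $\cC_\gamma=\{\gamma':\gamma\gamma'\in\cC\}$. Otherwise, let $\cC_\gamma$ consist of the chain of length zero from $\bar\gamma$. Then $\cC_\gamma$ is a $t$--cover at $\bar\gamma$.

We assign a weight to a cover, and another to the full set of queries:
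\[W(\cC)=\sum_{\gamma\in\cC}\psi(|\gamma|)\,\Phi(\gamma),\qquad\text{where }\ \psi(d)=\frac{(4\theta)^d}{(1+d)^2},\]
\[Z(v)=\sum_{\gamma\text{ complete, from }v}(8\theta)^{|\gamma|}\,\Phi(\gamma)\,\one_{\bar\gamma\subset U_r}.\]
Three elementary properties of $\psi$ will be needed:
\begin{gather}
(2\theta)^d\le3\psi(d),\label{eq:psi1}\\
\sum_{d=0}^{h-1}\psi(d)\,\psi(h-d-1)\le\frac{7}{4\theta}\,\psi(h),\label{eq:psi2}\\
(2\theta)^d\psi(h)\le2^{-d}(1+d)^2\,\psi(d+h).\label{eq:psi3}
\end{gather}
They follow, respectively, from $(1+d)^2\le3\cdot2^d$, from $(ij)^{-2}\le2(i+j)^{-2}(i^{-2}+j^{-2})$, and from $1+d+h\le(1+d)(1+h)$.

Set $M_1=1+6M/\theta$, choose an integer $D\ge1$ with
\begin{equation}\label{eq:D}
M_12^{-D}(1+D)^2\le1,
\end{equation}
and put $B=4M_1\Gamma^D$. These constants depend only on $K$. We prove by induction on $m\ge0$ that, for every $t\ge0$, every cell $v$ and every $t$--cover $\cC$ at $v$,
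\begin{equation}\label{eq:Pm}
\E_t^v\,H_{t+2^m}(v)\le\E_t^v\big[\,3W(\cC)+B^mZ(v)\,\big].
\end{equation}
The point is that the coefficient of $W(\cC)$ does not grow with $m$.

Two observations serve both for the base case and for the inductive step. First, suppose that $\gamma$ is straight and reached. Then none of its cells, except possibly the last, is exposed at time $t$. By \eqref{eq:two} and the independence noted in Step I,
\begin{equation}\label{eq:GPhi}
\E_t^v[G(\gamma)Y]\le2^{|\gamma|}\,\E_t^v[\Phi(\gamma)Y]
\end{equation}
for every $Y\ge0$ that is determined by $\cF_t$ and the colors in $R_{\bar\gamma}$.

Second, let $d$ be at most the level of $v$. Expand the recursion for $H_s(v)$ along straight chains down to depth $d$, but stop with the bound $H_s\le1$ on arriving at a chain of $\cC$. Each stopped chain is reached and contributes $\theta^{|\gamma|}G(\gamma)$. By \eqref{eq:GPhi} and \eqref{eq:psi1}, for any $s$,
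\begin{equation}\label{eq:unfold}
\E_t^vH_s(v)\le3\,\E_t^vW(\cC^{\le d})
+\sum_{\substack{\gamma\text{ straight, free}\\|\gamma|=d}}\theta^d\,\E_t^v\big[G(\gamma)H_s(\bar\gamma)\big].
\end{equation}
Here $\cC^{\le d}$ consists of the chains in $\cC$ of length at most $d$.

\medskip
$\diamond$ III.] Let $m=0$. Apply \eqref{eq:unfold} with $s=t+1$ and with $d$ equal to the level of $v$. The chains in the sum are complete, and $H_{t+1}(\bar\gamma)=\one_{\bar\gamma\subset U_{t+1}}$ is $\cF_t$--measurable. By \eqref{eq:GPhi}, the sum is at most
\[\sum_\gamma(2\theta)^d\,\E_t^v\big[\Phi(\gamma)\one_{\bar\gamma\subset U_{t+1}}\big]\le\E_t^vZ(v).\]
This proves \eqref{eq:Pm} for $m=0$.

\medskip
$\diamond$ IV.] Assume \eqref{eq:Pm} for some $m$, and put $s=t+2^m$. Given a $t$--cover $\cC$ at a cell $v$ of level $k$, let
\[\cC'=\cC\cup\{\gamma\text{ free}:\ \bar\gamma\text{ is exposed at time }s\}.\]
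This is an $s$--cover at $v$. We claim that
\begin{equation}\label{eq:update}
\E_t^vW(\cC')\le M_1\,\E_t^v\big[W(\cC)+B^mZ(v)\big].
\end{equation}

The complete chains that were added contribute at most $Z(v)$ to $W(\cC')$. Consider next a free chain $\gamma$ that is not complete, and let $c\in\Sat(\bar\gamma)$. We have $\E[H_s(c)\mid\cF_s]=\E_s^cH_s(c)$, and $\Phi(\gamma)$ depends only on colors outside $R_c$. By \eqref{eq:exposed}, and then by \eqref{eq:Pm} for the cover $\cC_{\gamma c}$,
\begin{align*}
\E_t^v\big[\Phi(\gamma)\one_{\bar\gamma\text{ exposed at time }s}\big]
&\le M\sum_{c\in\Sat(\bar\gamma)}\E_t^v\big[\Phi(\gamma)\,\E_t^cH_s(c)\big]\\
&\le M\sum_{c\in\Sat(\bar\gamma)}\E_t^v\Big[\Phi(\gamma c)\big(3W(\cC_{\gamma c})+B^mZ(c)\big)\Big].
\end{align*}
Multiply by $\psi(|\gamma|)$ and sum over $\gamma$. Note that $\gamma c$ is reached, since $\gamma$ is free.

A chain of length $h$ in $\cC$ arises at most once for each value $|\gamma|=0,\dots,h-1$. By \eqref{eq:psi2}, the terms with $W$ total at most $\frac{21M}{4\theta}\E_t^vW(\cC)$. Likewise, a complete chain from $v$ arises at most once for each $|\gamma|=0,\dots,k-1$, and
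\[\sum_{d=0}^{k-1}\psi(d)(8\theta)^{k-d-1}\le\frac{(8\theta)^k}{4\theta}.\]
So the terms with $Z$ total at most $\frac{M}{4\theta}B^m\,\E_t^vZ(v)$. Adding these bounds gives \eqref{eq:update}.

\medskip
$\diamond$ V.] We now prove \eqref{eq:Pm} for $m+1$. If the level of $v$ is at most $D$, we drop all the minima in Definition \ref{def:content} and use $g_c\le\Gamma$. This gives $H_{t+2^{m+1}}(v)\le\Gamma^DZ(v)$, which suffices.

Otherwise, apply \eqref{eq:unfold} with $d=D$ at time $t+2^{m+1}$. Let $\gamma$ be straight and free, of length $D$, and put $u=\bar\gamma$. Apply \eqref{eq:Pm} at $u$, starting at time $t+2^m$ with the updated cover $(\cC_\gamma)'$, and then apply \eqref{eq:update}:
\begin{align*}
\E_t^uH_{t+2^{m+1}}(u)&\le\E_t^u\big[3W((\cC_\gamma)')+B^mZ(u)\big]\\
&\le\E_t^u\big[3M_1W(\cC_\gamma)+4M_1B^mZ(u)\big].
\end{align*}
Since $G(\gamma)$ depends only on colors outside $R_u$, the sum in \eqref{eq:unfold} is at most
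\begin{equation}\label{eq:twosums}
3M_1\sum_\gamma\theta^D\E_t^v\big[G(\gamma)W(\cC_\gamma)\big]
+4M_1B^m\sum_\gamma\theta^D\E_t^v\big[G(\gamma)Z(\bar\gamma)\big].
\end{equation}

In the first term we may use \eqref{eq:GPhi} with $Y=W(\cC_\gamma)$. By \eqref{eq:psi3} and \eqref{eq:D},
\[M_1(2\theta)^D\,\Phi(\gamma)W(\cC_\gamma)\le\sum_{\gamma'\in\cC_\gamma}\psi(|\gamma\gamma'|)\,\Phi(\gamma\gamma').\]
The chains $\gamma\gamma'$ are distinct members of $\cC$. They have length greater than $D$, because $\gamma$ is free. Thus the first term of \eqref{eq:twosums} is at most $3\,\E_t^vW(\cC\setminus\cC^{\le D})$.

In the second term we use $\theta^DG(\gamma)\le\Gamma^D(8\theta)^D\Phi(\gamma)$. That term is then at most
\[4M_1\Gamma^DB^m\,\E_t^vZ(v)=B^{m+1}\,\E_t^vZ(v).\]
Substituting both bounds into \eqref{eq:unfold} completes the induction.

\medskip
$\diamond$ VI.] No cell is exposed at time $0$, so the empty set is a $0$--cover. Taking $m=\lceil\log_2r\rceil$ in \eqref{eq:Pm}, we obtain
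\[\E H_r(v)\le B\,r^\beta\,\E Z(v),\qquad \beta=\log_2B.\]

Let $v$ have level $k$. There are $(9K^2)^k$ complete chains from $v$, and at most $9^k$ of them end at any given site. By independence, each has $\E\Phi(\gamma)^2\le C_2^{2k}$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\E Z(v)&\le(8\theta C_2)^k\sum_\gamma\Pp(\bar\gamma\subset U_r)^{1/2}\\
&\le(8\theta C_2)^k(9K^2)^{k/2}(9^kq)^{1/2}=\Big(\frac{72C_1C_2}{K}\Big)^k\sqrt q .
\end{align*}

We may assume $\sigma<1$. Since $C_1$ and $C_2$ are absolute constants, we can choose $K=K(\sigma)$ with $K^\sigma\ge72C_1C_2$. Then $\beta$ depends only on $\sigma$, and
\[\E H_r(v)\le B\,r^\beta\,(K^k)^{\sigma-1}\sqrt q .\]
Now apply Lemma \ref{lem:cross} with $U=U_r$ and take expectations:
\[\E\big|\Pp(\Cr_n\mid\cF_r)-\Pp(\Cr_n)\big|\le\delta+M_0^2B\,r^\beta(n/M_0)^{\sigma-1}\sqrt q .\]
This is \eqref{eq:main}. For the last assertion, take $\sigma=\e/4$ and $c=\e/(8\beta)$. The second term in \eqref{eq:main} is then at most $Cn^{-\e/8}$, and $\delta$ is arbitrary. \qed

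\section{Content and Conditional Probabilities}\label{sec:content}

We prove Lemmas \ref{lem:cross} and \ref{lem:arms} together. By a \emph{macroscopic family} $(E_b)$ we mean either the events $\Cr_b(Q)$ for a fixed quad, or the events $\cA(0;4b/K,b)$ with $b\ge K$ a power of $K$. We write $S_b$ for the set of sites whose hexagons meet the corresponding quad or annulus. The event $E_b$ depends only on the colors in $S_b$. In this section $C$ denotes constants that depend at most on $K$ and the family.

Let $\tilde\omega$ be an independent copy of $\omega$. For a set of sites $Y$, let $\omega^Y$ agree with $\tilde\omega$ on $Y$ and with $\omega$ elsewhere. Let $X$ contain each site independently with probability $\tau$, independently of $\omega$ and $\tilde\omega$. The noise operator of \cite{bks} is
\[N_\tau f(\omega)=\E[f(\omega^X)\mid\omega].\]
At scale $b$ we take $\tau=T/\mu(b)$ with $T$ fixed. By \eqref{eq:qm}, $\tau\le1$ for large $b$.

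\subsection{Estimates for Important Sites}

Following \cite{gps13}, we call a site $j$ \emph{$\eta$--important} (at scale $b$) if $\omega\in\cA(j;1,\lfloor\eta b\rfloor)$. The next lemma is derived in \S\ref{sec:stab} from a theorem of Garban, Pete and Schramm.

\begin{lemma}[Stability]\label{lem:stab}
Fix a macroscopic family and $T,\delta>0$. There is an $\eta\in(0,1)$ such that, for all large $b$, there are a set $\cN$ of configurations and a set $\cG$ of pairs $(\omega,X)$ with $\Pp(\cN)\le\delta$, $\Pp(\cG^c)\le\delta$, and the following property. Suppose that $(\omega,X)\in\cG$, and that $\omega',\omega''\notin\cN$ agree with $\omega$ off $X$ and with each other at all $\eta$--important sites of $\omega$. Then $\one_{E_b}(\omega')=\one_{E_b}(\omega'')$.
\end{lemma}

We also need a standard second moment bound. For a cell $w$ of level $i$, let $V_w$ be the number of sites $j\in w$ for which $\cA(j;1,K^i)$ occurs.

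\begin{lemma}\label{lem:second}
$\E V_w^2\le C\mu(K^i)^2$.
\end{lemma}

\begin{proof}
Put $a=K^i$. Suppose that two sites $j,j'\in w$ at distance $\rho\ge1$ are both counted. Then the events
\[\cA(j;1,\lceil\rho/2\rceil-1),\qquad\cA(j';1,\lceil\rho/2\rceil-1),\qquad\cA(j;2\rho,a)\]
all occur. They are independent, so by \eqref{eq:qm} this has probability at most $C\alpha(\rho)\alpha(a)$. Again by \eqref{eq:qm},
\[\sum_{\rho\le a}\rho\,\alpha(\rho)\le C\alpha(a)\sum_{\rho\le a}\rho\,(a/\rho)^{2-c_0}\le C\mu(a).\]
Hence the pairs of distinct sites contribute at most $C\mu(a)^2$. The diagonal contributes $\mu(a)\le C_0\mu(a)^2$.
\end{proof}

\subsection{Information is Bounded by Content}

\begin{prop}\label{prop:info}
Fix a macroscopic family and $T,\delta>0$. There are an integer $D_0\ge1$ and a constant $M'$ such that the following holds for all large $b$. Let $l=\lfloor\log_Kb\rfloor-D_0$, and let $\cW$ be the set of cells $w$ of level $l$ with $R_w\subset S_b$. There is a function $\xi$ of the colors in $S_b$, with $0\le\xi\le2$ and $\E\xi\le5\delta$, such that for every set of sites $U$,
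\begin{equation}\label{eq:info}
\big|\E[\one_{E_b}-N_\tau\one_{E_b}\mid\omega_U]\big|\le\E\Big[\xi+M'\sum_{w\in\cW}H_U(w)\ \Big|\ \omega_U\Big].
\end{equation}
\end{prop}

\begin{proof}
Take $\eta$, $\cN$ and $\cG$ from Lemma \ref{lem:stab}, and say ``important'' for $\eta$--important. We take $D_0$ large enough that $3K^l\le\lfloor\eta b\rfloor$.

Let $\lambda\ge1$. Call a cell $w$ of level $i\le l$ \emph{crowded} if
\[V_w>\lambda2^{l-i}\mu(K^i).\]
Call an important site of $S_b$ \emph{regular} if it lies in a cell of $\cW$ and in no crowded cell. Call the other important sites of $S_b$ \emph{irregular}. We first show that $X$ is unlikely to contain an irregular site.

The sites of $S_b$ that lie in no cell of $\cW$ are within distance $CK^l$ of the boundary of the quad or annulus. There are at most $CbK^l$ of them, and each is important with probability at most $C\eta^{-2}\alpha(b)$. The expected number of these that are important and lie in $X$ is at most $CT\eta^{-2}K^{-D_0}$. We fix $D_0$ so that this is at most $\delta$.

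If a cell $w$ of level $i\le l$ contains an important site, then $\cA(x_w;2K^i,2K^l)$ occurs. This event is independent of $V_w$, and $w$ contains at most $V_w$ important sites. By Lemma \ref{lem:second} and \eqref{eq:qm},
\begin{align*}
\E\big[\#\{\text{important sites of }w\}\,\one_{w\text{ crowded}}\big]
&\le\frac{\E V_w^2}{\lambda2^{l-i}\mu(K^i)}\,\alpha(2K^i,2K^l)\\
&\le\frac{CK^{2i}\alpha(K^l)}{\lambda2^{l-i}}.
\end{align*}
The cells of $\cW$ contain at most $Cb^2K^{-2i}$ cells of level $i$. We sum over these and over $i$, and multiply by $\tau$. The expected number of the remaining irregular sites in $X$ is then at most
\[\frac{CT\alpha(K^l)}{\lambda\,\alpha(b)}\le\frac{CTK^{2D_0+2}}{\lambda}.\]
We fix $\lambda$ so that this too is at most $\delta$.

Next, let $\nu(w)$ be the number of regular sites in $U\cap w$. We claim that for every cell $w$ of level $i\le l$,
\begin{equation}\label{eq:count}
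\nu(w)\le\lambda2^{l-i}\mu(K^i)\,H_U(w).
\end{equation}
This is clear for $i=0$, since $\mu(1)=1$. Let $i\ge1$ and $\nu(w)>0$. Then $w$ is not crowded, so
\[\nu(w)\le V_w\le\lambda2^{l-i}\mu(K^i).\]
Further, if a subcell $c$ contains an important site, then the arms of that site cross the annulus of $E_c$, so $E_c$ occurs. By induction and \eqref{eq:theta},
\begin{align*}
\nu(w)=\sum_c\one_{E_c}\nu(c)&\le\lambda2^{l-i}\cdot2\mu(K^{i-1})\sum_c\one_{E_c}H_U(c)\\
&\le\lambda2^{l-i}\mu(K^i)\;\theta\sum_cg_cH_U(c).
\end{align*}
The two bounds together give \eqref{eq:count}.

Let $\mathcal B$ be the event that $\omega^X\in\cN$, or $(\omega,X)\notin\cG$, or $X$ contains an irregular site. Then $\Pp(\mathcal B)\le4\delta$. Define
\[\xi=\Pp(\omega\in\cN\mid\omega_{S_b})+\Pp(\mathcal B\mid\omega_{S_b}).\]
This function has the stated properties and does not depend on $U$.

Neither side of \eqref{eq:info} changes if $U$ is replaced by $U\cap S_b$, so we may assume $U\subset S_b$. Given $\omega_U$, the configuration $\omega^{X\setminus U}$ has the same law as $\omega$. Therefore the left side of \eqref{eq:info} is at most
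\[\Pp\big(\one_{E_b}(\omega^{X\setminus U})\ne\one_{E_b}(\omega^X)\ \big|\ \omega_U\big).\]
These two configurations agree with $\omega$ off $X$, and differ from each other only on $X\cap U$. By Lemma \ref{lem:stab}, the displayed event forces one of three things: $\omega^{X\setminus U}\in\cN$, or $\mathcal B$ occurs, or $X\cap U$ contains a regular site.

The first two have total conditional probability at most $\E[\xi\mid\omega_U]$. By \eqref{eq:count}, the probability of the third, given $\omega$, is at most
\[\tau\sum_{w\in\cW}\nu(w)\le\lambda T\,\frac{\mu(K^l)}{\mu(b)}\sum_{w\in\cW}H_U(w).\]
Since $\mu(K^l)\le C_0^2\mu(b)$ by \eqref{eq:qm}, we may take $M'=C_0^2\lambda T$.
\end{proof}

\subsection{Crossings and Four--Arm Events}

It remains to control the noised indicators. For this we use the published results (A) and (B), stated in \S\ref{sec:review}.

\begin{proof}[Proof of Lemma \ref{lem:cross}]
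By (A), we can fix $T$ so that
\[\E|N_\tau\one_{\Cr_n}-\Pp(\Cr_n)|\le\delta/2\]
for all large $n$. Apply Proposition \ref{prop:info} with this $T$ and with $\delta/10$ in place of $\delta$, and put
\[\zeta=\xi+|N_\tau\one_{\Cr_n}-\Pp(\Cr_n)|.\]
The cells of $\cW$ have side at least $nK^{-D_0-1}$, so their number is bounded independently of $n$. Any sufficiently large $M_0$ will therefore do.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arms}]
Apply Proposition \ref{prop:info} to the four--arm family, with $T=C_3K^2$ and $\delta=\frac1{10}(C_0K^2)^{-2}$, where $C_3$ is the constant in (B). Its conclusion holds for $b=K^k$ with $k\ge k_0$, say.

Let $v$ have level $k\ge k_0$, and let $c$ be a subcell. Translation by $x_c$ preserves the cells of level at most $k-1$, so the conclusion applies to $E_c$ and $S_c$. Put
\[\varphi_c=1+(N_\tau\one_{E_c}+\xi)/p_c .\]
Since $\mu(K^k)\le K^2\mu(4K^{k-1})$, we have $\tau\mu(4K^{k-1})\ge C_3$. Hence (B) gives $\E(N_\tau\one_{E_c})^2\le C_3p_c^2$. Also $\E\xi^2\le10\delta\le p_c^2$. Thus the $L^2$ norm of $\varphi_c$ is at most $C_2:=2+\sqrt{C_3}$.

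Each cell of $\cW$ lies in a satellite of $v$, and each satellite contains at most $K^{2D_0}$ of them. By \eqref{eq:up},
\[\sum_{w\in\cW}H_U(w)\le(K^2/\theta)^{D_0}\sum_{c'\in\Sat(v)}H_U(c').\]
The asserted inequality now follows from \eqref{eq:info}, provided that $M\ge\Gamma M'(K^2/\theta)^{D_0}$.

For $k<k_0$ put $\varphi_c=2$. If $U$ misses $S_c$, then $\E[g_c\mid\omega_U]=2$. If not, then by \eqref{eq:up} some satellite $c'$ has $H_U(c')\ge\theta^{k_0}$. In this case it suffices that $M\ge\Gamma\theta^{-k_0}$.
\end{proof}

\section{The Model}\label{sec:model}

\subsection{Review of Known Results}\label{sec:review}

Besides \eqref{eq:qm}, we use the following facts about critical site percolation on the triangular lattice. A quad is \emph{dyadic} if it is drawn on a Euclidean square grid of mesh $2^{-k}$ for some $k$. A quad is \emph{$\rho$--almost crossed} if a blue path in its $\rho$--neighborhood comes within distance $\rho$ of both marked arcs.

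\begin{itemize}
\item[(A)] \emph{Sharp noise sensitivity} \cite[Theorem 7.4 and Section 8]{gps10}. For every quad,
\[\lim_{T\to\infty}\limsup_{n\to\infty}\mathrm{Var}\big(N_{T/\mu(n)}\one_{\Cr_n}\big)=0.\]

\item[(B)] \emph{Four arms under noise} \cite[Section 1.2]{tv}. There is an absolute constant $C_3$ such that, whenever $a<b$ and $\tau\mu(a)\ge C_3$,
\[\E\big(N_\tau\one_{\cA(x;a,b)}\big)^2\le C_3\,\alpha(a,b)^2.\]
The left side is the probability that the event holds both before and after a noise of intensity $1-(1-\tau)^2\ge\tau$. Tassion and Vanneuville bound this probability for Euclidean square annuli. If $b\ge10a$, our annulus contains the square annulus with radii $2a$ and $\lfloor b/2\rfloor$, whose four--arm probability is comparable by \eqref{eq:qm}. If $b<10a$, the bound follows from \eqref{eq:qm} alone.

\item[(C)] \emph{The scaling limit} (\cite{sm,cn}, \cite[Theorem 1.13 and Lemma 5.1]{ssm}, \cite[Section 2.3 and Lemma 2.9]{gps13}). Rescaled by $1/b$, the configurations converge in law in the quad--crossing space. The Borel $\sigma$--field of that space is generated by the crossing events of the dyadic quads. In a coupling where the convergence is almost sure, the indicator of the crossing of a fixed quad converges in probability to its continuum counterpart. So does the indicator of the alternating four--arm event in a fixed polygonal annulus. Moreover, for every quad $Q$,
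\[\lim_{\rho\to0}\limsup_{b\to\infty}\Pp(bQ\text{ is $\rho b$--almost crossed but not crossed})=0.\]

\item[(D)] \emph{Stability of crossings} \cite[Section 8]{gps18}. Fix a dyadic quad $Q$, a number $T>0$ and a sufficiently small $\rho>0$, and let $X$ have density $T/\mu(b)$. Consider the event that there exist configurations $\omega'$ and $\omega''$, agreeing with $\omega$ off $X$ and with each other at all $\eta$--important sites of $\omega$, such that $bQ$ is crossed in $\omega'$ but is not $\rho b$--almost crossed in $\omega''$. The $\limsup$ of its probability as $b\to\infty$ tends to zero with $\eta$.

In \cite{gps18}, $X$ is the set of sites updated by dynamical percolation in a bounded interval of rescaled time. For a long enough interval, that set dominates ours. Importance is measured there in Euclidean distance, which only changes $\eta$ by a constant factor.

\item[(E)] \emph{The two--arm exponent} \cite{sw,nolin}. For every $\rho>0$, the probability that a blue arm and a yellow arm cross an annulus with radii $1\le a<b$ is at most $C_\rho(a/b)^{1/4-\rho}$. This is used only for the upper bound.
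\end{itemize}

\subsection{Stability of Macroscopic Events}\label{sec:stab}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
By (C), the limit of the events $E_b$ can be approximated in measure by a Boolean function of finitely many dyadic crossing events, and the approximation passes back to the lattice. Thus there are dyadic quads $Q_1,\dots,Q_p$, and a fixed Boolean combination $E_b'$ of the events $\Cr_b(Q_i)$, such that $\Pp(E_b\triangle E_b')\le\delta/2$ for all large $b$.

Let $\cN$ be the union of $E_b\triangle E_b'$ and the event that some $bQ_i$ is $\rho b$--almost crossed but not crossed. By (C), we can fix $\rho$ so that $\Pp(\cN)\le\delta$ for large $b$. Let $\cG$ be the event that the event in (D) occurs for none of $Q_1,\dots,Q_p$. We fix $\eta$ so that $\Pp(\cG^c)\le\delta$ for large $b$.

Now let $\omega'$ and $\omega''$ be as in the lemma. If $bQ_i$ is crossed in $\omega'$, then it is $\rho b$--almost crossed in $\omega''$. Since $\omega''\notin\cN$, it is crossed in $\omega''$. The same holds with the roles exchanged. So the two configurations agree on $E_b'$, and since neither lies in $\cN$, they agree on $E_b$.
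\end{proof}

\subsection{Exploration by Blocks}\label{sec:blocks}

The upper bound comes from running the exploration algorithm of \cite{pssw,sst} on blocks of sites.

\begin{prop}\label{prop:upper}
For $r\le n^{7/4}$, there is an $r$--round algorithm of cost at most $n^2r^{-1/7+o(1)}$ that names the winner on the Hex board with probability $1-o(1)$. Here $o(1)\to0$ as $r\to\infty$, uniformly in $n$.
\end{prop}

\begin{proof}
Fix $\rho\in(0,1/4)$ and put $L=\lfloor r^{1/(7/4+2\rho)}\rfloor\le n$. Divide the board into blocks of side $\lceil n/L\rceil$, truncated at the boundary. Color the outside of the marked sides blue and the outside of the other two sides yellow. The interface started at a corner ends at one of the two adjacent corners, and which one it reaches determines the winner. Follow this interface. Whenever it needs an unread site, use one round to read the whole block containing that site.

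Suppose that a block at distance $i\ge3$ blocks from the boundary is read. Then the interface supplies a blue arm and a yellow arm from a neighborhood of that block to the boundary. By (E), this has probability at most $C_\rho i^{-1/4+\rho}$. There are $O(L)$ blocks at each distance, so the expected number of blocks read is at most $C_\rho L^{7/4+\rho}$. The cost is therefore at most $C_\rho n^2L^{-1/4+\rho}$.

Stop after $r\ge L^{7/4+2\rho}$ rounds. By Markov's inequality, the exploration is unfinished with probability at most $C_\rho L^{-\rho}$. Letting $\rho$ tend to zero slowly as $r\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If (ii) holds, then Proposition \ref{prop:upper} with $r=\min(r_n,n)$ gives (i). If (ii) fails, then $r_n=n^{o(1)}$ along a subsequence. Any $\cF_{r_n}$--measurable guess is correct with probability at most
\[\tfrac12+\E\big|\Pp(\Cr_n\mid\cF_{r_n})-\tfrac12\big|.\]
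When the cost is at most $n^{2-\e}$, the Main Theorem shows that this tends to $\frac12$ along the subsequence. Hence (i) fails.
\end{proof}

\end{document}
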